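\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}

\begin{document}

\title[The centre of a group algebra]{On the amenability of the centre of a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group, and let $ZL^1(G)$ be the centre of its group algebra. We determine exactly when the Banach algebra $ZL^1(G)$ is amenable. The main step turns amenability into a lower bound for a relative commuting probability, to which an argument of Detomi and Shumyatsky can be applied.

\noindent For a discrete group $G$ the answer is that $ZL^1(G)$ is amenable if and only if the finite conjugacy classes of $G$ have bounded size. In particular, an FC-group has this property if and only if its commutator subgroup is finite. This is the converse of a theorem of Azimifard, Samei and Spronk.
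\end{abstract}

\maketitle

\section{Introduction}

A Banach algebra $A$ is called {\it amenable} if there is a bounded net $(m_\alpha)$ in the projective tensor product $A\ptp A$ such that
$$f\cdot m_\alpha-m_\alpha\cdot f\to0\quad\text{and}\quad\pi(m_\alpha)f\to f\qquad\text{for all }f\in A,$$
where $\pi$ is the multiplication map. Such a net is a {\it bounded approximate diagonal} \cite{johnson}. By a classical theorem of Johnson, the algebra $L^1(G)$ of a locally compact group $G$ is amenable precisely when $G$ is amenable (see \cite{runde}). We consider the corresponding problem for the centre $ZL^1(G)$ of $L^1(G)$.

A systematic study of this problem was begun by Azimifard, Samei and Spronk \cite{ass}. Write $\Delta(G)$ for the normal subgroup formed by the elements of $G$ whose conjugacy classes are relatively compact. They obtained the following sufficient condition.

\begin{theorem}\label{known}
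If $[G,\Delta(G)]$ is finite, then $ZL^1(G)$ is amenable.
\end{theorem}

In particular, this applies to any discrete group with finite commutator subgroup. Such a group is an FC-group, that is, all its conjugacy classes are finite. An example of Stegmeir \cite{steg} shows that $ZL^1(G)$ is not amenable for all FC-groups, and the question arises whether finiteness of $G'$ is necessary. Alaghmandan, Choi and Samei \cite{acs} showed that it is necessary for restricted direct products of finite groups. Alaghmandan \cite{ala} proved non-amenability for infinite FC-groups whose class sizes tend to infinity. To our knowledge the general case has remained open.

If $G$ has no compact conjugation-invariant neighbourhood of $1$, then $ZL^1(G)=0$ \cite{mosak}. Otherwise the intersection $N$ of these neighbourhoods is a compact normal subgroup, $ZL^1(G)\cong ZL^1(G/N)$, and $G/N$ is a {\it SIN-group}, which means that its invariant neighbourhoods form a base at $1$ \cite{iwasawa,limo}. Thus nothing is lost by stating our results for SIN-groups. All discrete groups and all compact groups are of this kind.

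Our approach comes from finite group theory. For a subgroup $K$ of a finite group $G$, let $Pr(K,G)$ be the proportion of commuting pairs in $K\times G$. Extending a theorem of P. M. Neumann \cite{pmn}, Detomi and Shumyatsky \cite[Proposition 1.2]{ds} showed that a lower bound for $Pr(K,G)$ forces suitable subgroups of bounded index in $K$ and in $G$ to commute modulo a subgroup of bounded order. We will see that a bounded approximate diagonal rules out long normal series in which every factor has small commuting probability. Together with the method of \cite{ds}, this gives the following proposition.

\begin{proposition}\label{main}
Let $G$ be a SIN-group such that $ZL^1(G)$ is amenable. Then
\begin{itemize}
\item[(a)] some subgroup of finite index in $G$ centralizes a neighbourhood of $1$;
\item[(b)] $G$ has a normal subgroup $T$ of finite index and a compact normal subgroup $C$ such that $\Delta(G)\leq T$ and $[T,\Delta(G)]\leq C$.
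\end{itemize}
\end{proposition}

This leads to a complete answer for discrete groups.

\begin{theorem}\label{discrete}
For a discrete group $G$ the following are equivalent.
\begin{enumerate}
\item The algebra $ZL^1(G)$ is amenable.
\item The finite conjugacy classes of $G$ have bounded size.
\item There is a normal subgroup $T$ of finite index in $G$ such that $[T,\Delta(G)]$ is finite.
\end{enumerate}
In particular, if $G$ is an FC-group, then $ZL^1(G)$ is amenable if and only if $G'$ is finite.
\end{theorem}

For general groups there is exactly one further obstruction. Let $C$ be as in (b), and regard an irreducible character $\chi$ of $C$ as a measure on $G$ by means of the normalized Haar measure of $C$. Let $K_\chi$ be the smallest closed subgroup of $G$ containing $C$ and the supports of all functions $f*\chi$ with $f\in ZL^1(G)$. For instance, if $C$ is open, central and contains $G'$, then $K_\chi/\ker\chi$ is the centre of $G/\ker\chi$.

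\begin{theorem}\label{general}
Let $G$ be a SIN-group. The algebra $ZL^1(G)$ is amenable if and only if $G$ satisfies {\rm(a)}, {\rm(b)} and the following condition.
\begin{itemize}
\item[(c)] There are finitely many subgroups $H_1,\dots,H_r$ of $\Delta(G)$ and an integer $m$ such that, for each irreducible character $\chi$ of $C$, the group $K_\chi$ is a subgroup of index at most $m$ in some $H_i$.
\end{itemize}
Moreover, if $ZL^1(G)$ is amenable, then {\rm(c)} holds for every choice of $T$ and $C$ in {\rm(b)}.
\end{theorem}

We will see that (c) cannot be omitted and that $C$ cannot always be taken finite. Conditions (b) and (c) matter only for non-compact groups, since in the compact case we can take $T=C=G$. In that case (a) says that $G$ has an open abelian subgroup. This is the criterion predicted in \cite[Conjecture 0.1]{ass}, whose sufficiency is due to Alaghmandan and Crann \cite{alcr}.

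Section 2 is devoted to Proposition \ref{main}. The two directions of Theorem \ref{general} occupy Sections 3 and 4. Theorem \ref{discrete} and the examples are in Section 5.

\section{The key result}

From now on $G$ is a SIN-group and $K=\Delta(G)$. The subgroup $K$ is open, and every element of $ZL^1(G)$ vanishes outside $K$ \cite{limo}. Let $B$ be the closure in $\mathrm{Aut}(K)$ of the group of automorphisms induced by $G$. By the Ascoli theorem of Grosser and Moskowitz (see \cite{grmo}), $B$ is compact. It acts continuously on $K$, preserves the Haar measure and contains the inner automorphisms of $K$. Unless another group is named, ``invariant'' means $B$-invariant. Thus $ZL^1(G)$ is the algebra
$$A=L^1(K)^B$$
of invariant integrable functions on $K$. The preimage in $G$ of an open subgroup of $B$ has finite index, and the image in $B$ of a subgroup of finite index in $G$ has open closure.

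Put $[x,b]=x^{-1}x^b$ for $x\in K$ and $b\in B$. Given a probability measure $a$ on $K$ and a closed set $V\subseteq K$, let $Pr(a,V)$ be the probability that
$$[zw^{-1},b]\in V,$$
where $z,w,b$ are independent, $z$ and $w$ have distribution $a$, and $b$ is Haar distributed in $B$. The same notation will be used for quotients of $K$. When $G$ is finite and $a$ is uniform on a subgroup $F$, we have $Pr(a,1)=Pr(F,G)$.

The first two lemmas adapt the proof of \cite[Proposition 1.2]{ds}. Averaging produces a large set of elements with small classes, short products of these elements fill an open set (compare \cite[Lemma 2.1]{eberhard}), and one then perturbs an element whose class is as large as possible. The last device goes back to B. H. Neumann \cite{bhn}.

\begin{lemma}\label{global}
Let $F$ be an open invariant subgroup of $K$, and put $Q=K/F$. Suppose that $Pr(a,1)\geq\epsilon>0$ for every finitely supported invariant probability measure $a$ on $Q$. Then $B$ has an open normal subgroup $B_0$ such that $[Q,B_0]$ is finite.
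\end{lemma}

\begin{proof}
The orbits of $B$ on $Q$ are finite, so $Q$ is the directed union of its finitely generated invariant subgroups. Let $E$ be one of them, and let $\mu$ be the uniform measure on a finite symmetric invariant generating set of $E$ containing $1$. For each $H\leq E$ the induced random walk on the cosets of $H$ is symmetric, irreducible and aperiodic. Hence $\mu^{*n}(H)\to1/[E:H]$, where $1/\infty=0$. Applying the hypothesis to $a=\mu^{*n}$, we obtain
$$\int_B\frac{db}{[E:C_E(b)]}\geq\epsilon.$$
So the closed set $Y_E=\{b\in B\mid [E:C_E(b)]\leq2/\epsilon\}$ has measure at least $\epsilon/2$. These sets decrease as $E$ grows. By regularity of the Haar measure, their intersection
$$Y=\{b\in B\mid [Q:C_Q(b)]\leq2/\epsilon\}$$
has measure at least $\epsilon/2$ as well. As $Y$ is symmetric, $Y^2$ is a neighbourhood of $1$. The subgroup $D=\langle Y\rangle$ is therefore open and compact, and $D=Y^r$ for some $r$. Thus $[Q:C_Q(b)]\leq(2/\epsilon)^r$ for all $b\in D$.

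We work in the semidirect product $QB$. Choose $d\in D$ with $n=|d^Q|$ maximal, and write $d^Q=\{d^{x_1},\dots,d^{x_n}\}$. Let $B_0\leq D$ be an open normal subgroup of $B$ fixing $x_1,\dots,x_n$. For $u\in B_0$ the elements $(ud)^{x_i}=ud^{x_i}$ are distinct, so by maximality they exhaust $(ud)^Q$. Given $y\in Q$, we thus have $u^yd^y=ud^{x_i}$ for some $i$, that is,
$$[u,y]=d^{x_i}(d^y)^{-1}.$$
Consequently the set $\Sigma=\{[y,u]\mid y\in Q,\ u\in B_0\}$ is finite. After shrinking $B_0$ we may assume that it fixes $\Sigma$ pointwise. Then $[y,u]^j=[y,u^j]\in\Sigma$ for all $j$, and so the elements of $\Sigma$ have finite order. Being invariant, $\Sigma$ is a normal subset of $Q$. By Dietzmann's lemma \cite[14.5.7]{rob}, a finite normal set of elements of finite order generates a finite subgroup.
\end{proof}

\begin{lemma}\label{local}
Suppose that $Pr(a,1)>0$ for some probability density $a\in L^1(K)$. Then an open subgroup of $B$ centralizes a neighbourhood of $1$ in $K$.
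\end{lemma}

\begin{proof}
The probability that $b$ fixes a given $x$ is $1/|x^B|$, and the distribution of $zw^{-1}$ is absolutely continuous. Hence for some $n$ the closed set $X=\{x\mid |x^B|\leq n\}$ contains a compact set of positive measure. So $XX^{-1}$ contains a nonempty open set $O$, and $|x^B|\leq n^2$ on $O$.

Choose $x\in O$ with $k=|x^B|$ maximal, and write $x^B=\{x^{b_1},\dots,x^{b_k}\}$ with $b_1=1$. Take an invariant neighbourhood $V$ of $1$ such that $xV\subseteq O$ and the sets $x^{b_i}V$ are disjoint. If $v\in V$, the elements $(xv)^{b_i}\in x^{b_i}V$ are distinct and therefore form the whole orbit of $xv$. In particular, $xv$ is the only point of this orbit in $xV$. For $b\in C_B(x)$ we have $(xv)^b=xv^b\in xV$, whence $v^b=v$. Thus the open subgroup $C_B(x)$ centralizes $V$.
\end{proof}

Next we explain how amenability supplies the hypotheses of these lemmas. Suppose that $(m_\alpha)$ is an approximate diagonal for $A$ with $\|m_\alpha\|\leq M$. We view $m_\alpha$ as an element of $L^1(K\times K)$ that is invariant in each variable. All limits in $\alpha$ are taken along a fixed ultrafilter containing the tails of the net. The formula
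$$\nu(E)=\lim_\alpha\int_{E\times K}|m_\alpha(x,y)|\,dx\,dy$$
defines a finitely additive measure on the Borel subsets of $K$, and $\nu(K)\leq M$.

Put $\eta=1/(6M)$. Call a subset of $K$ {\it admissible} if it is a compact symmetric invariant neighbourhood of $1$ or an open invariant subgroup. For admissible $V$, let $S(V)$ be the set of those $x\in K$ for which
$$\{b\in B\mid [x,b]\in V^2\}$$
has measure at least $\eta^2$. The set $S(V)$ is closed and increases with $V$.

\begin{lemma}\label{mass}
Let $V$ and $W$ be admissible. Let $u:K\to[0,1]$ be an invariant uniformly continuous function that vanishes outside $V$ and satisfies $u(1)=1$. Suppose that $a\in A$ is a probability density such that
\begin{enumerate}
\item $|u(zg)-u(g)|\leq\eta$ for all $z\in\operatorname{supp}a$ and $g\in K$;
\item $Pr(a,W^4)\leq\eta^6$.
\end{enumerate}
Then $\nu(S(V)\setminus S(W))\geq1/2$.
\end{lemma}

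\begin{proof}
For a Borel set $E$ put
$$\tau(E)=\lim_\alpha\int_{E\times K}u(xy)m_\alpha(x,y)\,dx\,dy.$$
Then $\tau$ is finitely additive and $|\tau(E)|\leq\nu(E)$. If $e\in A$ is a probability density with small support about $1$, then $\int u\,\pi(m_\alpha)$ is close to $\int u\,(\pi(m_\alpha)*e)$, uniformly in $\alpha$, and the latter integral tends to $\int ue$. It follows that $\tau(K)=u(1)=1$.

Fix $x,y\in K$. If both $x^by$ and $x^{c}y$ lie in $V$, where $b,c\in B$, then $[x,bc^{-1}]\in V^2$. So for $x\notin S(V)$ the probability that $x^by\in V$ is at most $\eta$, and therefore
$$\int_Bu(xy^b)\,db=\int_Bu(x^by)\,db\leq\eta.$$
Since $m_\alpha$ is invariant in $y$, we deduce that
\begin{equation}\label{outside}
|\tau(E)|\leq\eta M\quad\text{whenever }E\cap S(V)=\emptyset.
\end{equation}

Put $R=S(W)$, and fix $x\in K$ again. If both $[zx,b]$ and $[wx,b]$ lie in $W^2$, then $[zw^{-1},b]\in W^4$. By (2) and the Cauchy--Schwarz inequality, the probability over $z$ and $b$ that $[zx,b]\in W^2$ is at most $\eta^3$. Markov's inequality now gives
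$$\int_Ka(z)1_R(zx)\,dz\leq\eta.$$
We pair $a\cdot m_\alpha$ and $m_\alpha\cdot a$ with the function $1_R(x)u(xy)$. The results are
$$\iiint a(z)1_R(zx)u(zxy)m_\alpha(x,y)\,dz\,dx\,dy$$
and
$$\iiint a(z)1_R(x)u(xyz)m_\alpha(x,y)\,dz\,dx\,dy,$$
and their difference tends to $0$. The first integral has modulus at most $\eta M$. Since $u(xyz)=u(zxy)$, condition (1) shows that the limit of the second is within $\eta M$ of $\tau(R)$. Hence $|\tau(R)|\leq2\eta M$. Using \eqref{outside} for the complement of $R\cup S(V)$, we conclude that
$$\nu(S(V)\setminus R)\geq|\tau(S(V)\setminus R)|\geq1-3\eta M=1/2.\qedhere$$
\end{proof}

We also need a structure theorem from \cite[\S3]{grmo}.

\begin{theorem}\label{structure}
Let $F$ be a compactly generated locally compact group whose conjugacy classes are relatively compact. Then $F$ has a largest compact subgroup $P$, and $F/P\cong\mathbb R^k\times\mathbb Z^l$ for some $k,l$.
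\end{theorem}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that (a) fails. By Lemma \ref{local}, $Pr(a,1)=0$ for every probability density $a$. Given a compact admissible set $V_j$, choose a function $u$ as in Lemma \ref{mass} that vanishes outside $V_j$. Then choose $a\in A$ supported so close to $1$ that condition (1) of that lemma holds. Since $Pr(a,1)=0$, outer regularity provides a compact admissible $V_{j+1}\subseteq V_j$ with $Pr(a,V_{j+1}^4)\leq\eta^6$. In this way we obtain infinitely many disjoint sets $S(V_j)\setminus S(V_{j+1})$, each of $\nu$-measure at least $1/2$. This contradicts $\nu(K)\leq M$ and proves (a).

We claim that $K$ has a compactly generated open invariant subgroup $F$ such that $Pr(a,F)>\eta^6$ for all compactly supported probability densities $a\in A$. If not, start with any compactly generated open invariant subgroup $F_1$. Given $F_j$, choose $a_j$ with $Pr(a_j,F_j)\leq\eta^6$, and let $F_{j+1}$ be generated by $F_j$ and the support of $a_j$. Lemma \ref{mass} applies with $V=F_{j+1}$, $W=F_j$ and $u=1_{F_{j+1}}$. So the disjoint sets $S(F_{j+1})\setminus S(F_j)$ all have $\nu$-measure at least $1/2$, which is again impossible.

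Every finitely supported invariant probability measure on $K/F$ is the image of a compactly supported density in $A$. Thus Lemma \ref{global} gives an open normal subgroup $B_0$ of $B$ with $[K,B_0]F/F$ finite. Enlarging $F$, we may assume that $[K,B_0]\leq F$.

Let $P$ be as in Theorem \ref{structure}. In view of (a), we can shrink $B_0$ so that it acts trivially on the identity component $\mathbb R^k$ of $F/P$. We can also arrange that it acts trivially on the finitely generated discrete group $(F/P)/\mathbb R^k$. For $x\in F/P$ the map $b\mapsto[x,b]$ is then a continuous homomorphism from $B_0$ to $\mathbb R^k$. It is trivial because $B_0$ is compact. So $B_0$ centralizes $F/P$. Now for $x\in K/P$ the same map is a continuous homomorphism from $B_0$ to $F/P$, and it is trivial for the same reason. Hence $[K,B_0]\leq P$.

Let $T_0$ be the preimage of $B_0$ in $G$. The subgroup $K\cap T_0$ has finite index in $K$ and is central in $K$ modulo $P$. By Schur's theorem \cite[10.1.4]{rob}, $K'P/P$ is finite. Therefore (b) holds with $T=T_0K$ and $C=K'P$.
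\end{proof}

Lemma \ref{mass} also has a quantitative meaning for finite groups.

\begin{remark}
Let $G$ be finite, and suppose that $ZL^1(G)$ has an approximate diagonal bounded by $M$. If $N_0<N_1<\dots<N_s$ are normal subgroups with $Pr(N_j/N_{j-1},G/N_{j-1})\leq(6M)^{-6}$ for all $j$, then $s\leq2M$.
\end{remark}

\begin{proof}
Apply Lemma \ref{mass} with $V=N_j$, $W=N_{j-1}$, $u=1_{N_j}$ and $a$ uniform on $N_j$.
\end{proof}

\section{Supports of central functions}

In this section and the next we assume that (b) holds, and we fix $T$ and $C$. Let $B_1$ be the closure of the image of $T$ in $B$. It contains the inner automorphisms of $K$ and acts trivially on the abelian group $K/C$. The finite group $\Gamma=B/B_1$ acts on $A_1=L^1(K)^{B_1}$, and $A$ is the algebra of fixed points. The algebra $A_1$ is an ideal in the commutative algebra $M(K)^{B_1}$ of $B_1$-invariant measures. It is semisimple, since it has a faithful $*$-representation on $L^2(K)$. Convolution of measures will be written as juxtaposition, and we put
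$$\sigma_x=\int_{B_1}\delta_{x^b}\,db,\qquad \kappa_x=\int_C\sigma_{xc}\,\sigma_{(xc)^{-1}}\,dc\qquad(x\in K),$$
with normalized Haar measures. These are $B_1$-invariant probability measures on $xC$ and on $C$, respectively.

Let $\Theta$ be the set of $B_1$-orbits of irreducible characters of $C$. Each orbit $\theta$ is finite. Set
$$e_\theta=\sum_{\chi\in\theta}\chi(1)\chi,\qquad d_\theta=\sum_{\chi\in\theta}\chi(1)^2.$$
The $e_\theta$ are orthogonal self-adjoint idempotents. Every $\mu\in M(C)^{B_1}$ satisfies $\mu e_\theta=\hat\mu(\theta)e_\theta$ for certain scalars $\hat\mu(\theta)$, which determine $\mu$. By the Peter--Weyl theorem the $e_\theta$ span a dense subspace of $L^1(C)^{B_1}$. Hence every $f\in A_1$ lies in the closed span of the functions $fe_\theta$.

Since $B_1$ preserves each coset of $C$ in $K$, the subgroup $K_\chi$ depends only on the orbit $\theta$ of $\chi$, and we denote it by $K_\theta$. It is the smallest closed subgroup containing $C$ outside which all $fe_\theta$ with $f\in A$ vanish. As $A$ contains an approximate identity for $L^1(K)$, these functions are not all zero, and so $K_\theta$ is open.

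A nonzero multiplicative functional $\phi$ on $A_1$ extends uniquely to $M(K)^{B_1}$. It is given by integration against the continuous function $\phi(x)=\phi(\sigma_x)$, which is bounded by $1$. There is a unique $\theta$ with $\phi(e_\theta)=1$, and we let $X_\theta$ be the set of functionals corresponding to $\theta$. This set is nonempty by semisimplicity. It is stable under pointwise multiplication by the characters of $K/C$. Two multiplicative functionals agree on $A$ if and only if they are $\Gamma$-conjugate. Indeed, two distinct orbits can be separated by an element of $A_1$ taking the value $1$ on one and $0$ on the other, and this element can be averaged over $\Gamma$.

The following lemma is a form of Clifford theory.

\begin{lemma}\label{clifford}
For each $\theta\in\Theta$ there is an open subgroup $Z_\theta$ of $K$, containing $C$, with the following properties.
\begin{enumerate}
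\item $\hat\kappa_x(\theta)=1/d_\theta$ if $x\in Z_\theta$, and $\hat\kappa_x(\theta)=0$ otherwise.
\item All elements of $A_1e_\theta$ and of $X_\theta$ vanish outside $Z_\theta$.
\item If $\phi\in X_\theta$, then $\gamma\mapsto\gamma\phi$ is an injection from the dual group of $Z_\theta/C$ into $X_\theta$.
\item $K_\theta$ is a subgroup of index at most $|\Gamma|$ in $Z_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(x)$ be the space of all $\mu e_\theta$, where $\mu$ is a $B_1$-invariant measure on $xC$. Its elements have continuous densities on $xC$, and $E(1)=\mathbb Ce_\theta$. Put $Z_\theta=\{x\mid E(x)\neq0\}$.

For $x\in Z_\theta$ choose $w\in E(x)$ with $\|w\|_2^2=d_\theta$. Then $ww^*\in E(1)$, and evaluation at $1$ shows that $ww^*=e_\theta$. Thus $w$ is invertible in $M(K)^{B_1}e_\theta$, with inverse $w^*\in E(x^{-1})$. It follows that $Z_\theta$ is a subgroup and that $E(x)=\mathbb Cw$. For $y\in xC$ write $\sigma_ye_\theta=t(y)w$. Multiplying by $w^*$ and evaluating at $1$, we find that $t(y)=\overline{w(y)}/d_\theta$. Since $\sigma_{y^{-1}}=\sigma_y^*$, this gives
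$$\hat\kappa_x(\theta)=\int_C|t(xc)|^2\,dc=1/d_\theta.$$
If $y\notin Z_\theta$, then $\sigma_ye_\theta=0$. This proves (1). As $\hat\kappa_x(\theta)$ is continuous in $x$, the subgroup $Z_\theta$ is open.

The formulas $fe_\theta=\int f(y)\sigma_ye_\theta\,dy$ and $\phi(y)=\phi(\sigma_ye_\theta)$ prove (2). On a coset $xC\subseteq Z_\theta$ we have $\phi(y)=t(y)\phi(w)$ with $\phi(w)\neq0$, so $\phi$ does not vanish identically there. Since every character of $Z_\theta/C$ extends to $K/C$, we obtain (3).

Finally, $K_\theta\leq Z_\theta$ by (2). If $\gamma$ is a character of $Z_\theta/K_\theta$ and $f\in A$, then $(\gamma\phi)(f)=(\gamma\phi)(fe_\theta)=\phi(f)$. So $\gamma\phi$ is $\Gamma$-conjugate to $\phi$. By (3) there are at most $|\Gamma|$ such characters $\gamma$, which proves (4).
\end{proof}

For the rest of the section suppose that $A$ is amenable, and let $m_\alpha$, $M$ and $\nu$ be as in Section 2. For multiplicative functionals $\phi,\psi$ on $A_1$ and a Borel set $E\subseteq K$ put
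$$\tau_{\psi,\phi}(E)=\lim_\alpha\int_{E\times K}\psi(x)\phi(y)m_\alpha(x,y)\,dx\,dy.$$
This is finitely additive in $E$, and $|\tau_{\psi,\phi}(E)|\leq\nu(E)$. On cosets it can be computed exactly.

\begin{lemma}\label{coset}
Let $\psi\in X_\theta$ and $g\in Z_\theta$, and let $H$ be an open subgroup of $K$ containing $C$. Let $D$ be the dual group of $Z_\theta/(Z_\theta\cap H)$. Then
$$\tau_{\psi,\phi}(gH)=\frac1{[Z_\theta:Z_\theta\cap H]}\sum_{\gamma}\overline{\gamma(g)},$$
where the sum is over those $\gamma\in D$ for which $\gamma\psi$ is $\Gamma$-conjugate to $\phi$. There are at most $|\Gamma|$ terms.
\end{lemma}

\begin{proof}
Let $D_0$ be the range of summation. By Lemma \ref{clifford}(3), $|D_0|\leq|\Gamma|$. Put $n_\alpha=(\mathrm{id}\otimes\phi)(m_\alpha)\in A$. Then $\|n_\alpha\|\leq M$, $\phi(n_\alpha)\to1$, and $fn_\alpha-\phi(f)n_\alpha\to0$ for all $f\in A$. Since $\psi$ vanishes outside $Z_\theta$, orthogonality of characters gives
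$$\int_{gH}\psi(x)n_\alpha(x)\,dx=\int_D\overline{\gamma(g)}\,(\gamma\psi)(n_\alpha)\,d\gamma,$$
where the compact group $D$ has measure $1$. The left side tends to $\tau_{\psi,\phi}(gH)$.

If $\gamma\in D_0$, then $(\gamma\psi)(n_\alpha)=\phi(n_\alpha)\to1$. If $\gamma_0\notin D_0$, choose $f\in A$ with $(\gamma_0\psi)(f)\neq\phi(f)$. The inequality
$$|(\gamma\psi)(f)-\phi(f)|\,|(\gamma\psi)(n_\alpha)|\leq\|fn_\alpha-\phi(f)n_\alpha\|$$
shows that $(\gamma\psi)(n_\alpha)\to0$ uniformly for $\gamma$ near $\gamma_0$. So the integrand is bounded by $M$ and tends to $0$ uniformly on compact subsets of $D\setminus D_0$. For finite $D$ this is the required formula. For infinite $D$ the set $D_0$ has neighbourhoods of arbitrarily small measure, and both sides of the formula are zero.
\end{proof}

\begin{lemma}\label{necessity}
If $A$ is amenable, then {\rm(c)} holds.
\end{lemma}

\begin{proof}
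Fix an integer $s>2M$ and put $L=2^{s+1}|\Gamma|$. Say that two subgroups are {\it close} if their intersection has index at most $L$ in both.

Suppose that among the subgroups $Z_\theta$ there are $Z_1,\dots,Z_s$, no two of which are close. Let $E_j$ be obtained from $Z_j$ by removing all those $Z_i$ for which $[Z_j:Z_j\cap Z_i]>L$. The sets $E_j$ are disjoint. Write $Z_j=Z_\theta$ and choose $\phi\in X_\theta$. By Lemma \ref{coset}, $\tau_{\phi,\phi}(Z_j)=1$, while $|\tau_{\phi,\phi}(H)|\leq|\Gamma|/L$ for each open subgroup $H\geq C$ of index greater than $L$ in $Z_j$. Inclusion and exclusion gives
$$\nu(E_j)\geq|\tau_{\phi,\phi}(E_j)|\geq1-2^s|\Gamma|/L=1/2.$$
This contradicts $s>2M$. Hence there is a finite list $Z_1,\dots,Z_r$ of these subgroups such that every $Z_\theta$ is close to some $Z_i$.

There are only finitely many sums of at most $L$ roots of unity of order at most $L$. Let $\delta$ be the least modulus of a nonzero sum of this kind. For each $i$ only finitely many cosets $gZ_i$ satisfy $\nu(gZ_i)\geq\delta/L$. Let $H_i/Z_i$ be generated by those among them that have finite order in $K/Z_i$. As $K/Z_i$ is abelian, $[H_i:Z_i]$ is finite.

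Let $Z_\theta$ be close to $Z_i$. We claim that $K_\theta\leq H_i$. Suppose that $f\in A$ and that the restriction $f_1$ of $fe_\theta$ to a coset $gZ_i$ is nonzero. We may take $g\in Z_\theta$, and so $gZ_i$ has finite order. Since $f_1\in A_1e_\theta$, semisimplicity gives $\psi\in X_\theta$ with $\psi(f_1)\neq0$. Let $D$ be the dual group of $Z_\theta/(Z_\theta\cap Z_i)$, so that $|D|\leq L$. Then
$$0\neq\psi(f_1)=\int_{gZ_i}\psi(x)f(x)\,dx=\frac1{|D|}\sum_{\gamma\in D}\overline{\gamma(g)}\,(\gamma\psi)(f).$$
The number $(\gamma\psi)(f)$ depends only on the $\Gamma$-orbit of $\gamma\psi$. Grouping the terms accordingly, we see that for some $\phi$ the sum in Lemma \ref{coset} is nonzero. Therefore $\nu(gZ_i)\geq\delta/L$, and $gZ_i\subseteq H_i$. This proves the claim.

By Lemma \ref{clifford}(4) we now have
$$[H_i:K_\theta]\leq[H_i:Z_i]\,[Z_i:Z_i\cap Z_\theta]\,[Z_\theta:K_\theta]\leq[H_i:Z_i]\,L\,|\Gamma|,$$
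and (c) follows.
\end{proof}

\section{Approximate diagonals}

We will use the standard facts that a finite direct sum of amenable algebras is amenable, and that an algebra is amenable if and only if its unitization is \cite{runde}. The next lemma is due to Kepert \cite{kepert}. We include a short proof.

\begin{lemma}\label{fixed}
Let a finite group $\Gamma$ act by continuous automorphisms on a commutative amenable Banach algebra $R$. Then the algebra $R^\Gamma$ of fixed points is amenable.
\end{lemma}

\begin{proof}
We may assume that $R$ is unital and has a bounded approximate diagonal with $\pi(m_\alpha)=1$. In the commutative algebra $R\ptp R$ put
$$n_\alpha=1-\prod_{s,t\in\Gamma}\bigl(1-(s\otimes t)(m_\alpha)\bigr).$$
This net is bounded and fixed by $\Gamma\times\Gamma$, so it lies in the complemented subalgebra $R^\Gamma\ptp R^\Gamma$. Since $\pi$ is a homomorphism, $\pi(n_\alpha)=1$. If $f\in R^\Gamma$, then $(f\otimes1-1\otimes f)(s\otimes t)(m_\alpha)\to0$ for all $s,t$. Expanding the product, we get $(f\otimes1-1\otimes f)n_\alpha\to0$.
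\end{proof}

\begin{lemma}\label{degree}
If {\rm(a)} holds, then the integers $d_\theta$ are bounded.
\end{lemma}

\begin{proof}
Some open normal subgroup $B_0$ of $B$ centralizes an open invariant subgroup $U$ of $K$. The elements of $C\cap U$ whose images in $B$ belong to $B_0$ form an abelian invariant subgroup $C_0$, which is open in $C$. By Clifford's theorem, the restriction of the function $e_\theta$ to $C_0$ is a sum of $d_\theta$ linear characters, with repetitions, all from one $B$-orbit. This orbit has at most $[B:B_0]$ elements. Hence
$$d_\theta=\int_C|e_\theta|^2\geq\frac{d_\theta^2}{[C:C_0][B:B_0]}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The necessity of the three conditions and the last assertion of the theorem follow from Proposition \ref{main} and Lemma \ref{necessity}. Conversely, assume (a), (b) and (c). We will exhibit $A$ as the algebra of fixed points of $\Gamma$ in an amenable subalgebra of $A_1$.

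We may suppose that every $H_i$ in (c) contains some $K_\theta$, and so is open and contains $C$. Adjoin the $\Gamma$-conjugates of the $H_i$ to the list. Then replace the members of each commensurability class by their product, which is commensurable with them because $K/C$ is abelian. We obtain a finite $\Gamma$-invariant family $\mathcal H$ of pairwise incommensurable subgroups. Each $K_\theta$ is a subgroup of finite index in a unique $H(\theta)\in\mathcal H$, and these indexes are bounded.

Fix $H\in\mathcal H$. Since $H/C$ is abelian, $H$ has a F\o lner net $(\Phi_\beta)$ of compact sets with $\Phi_\beta C=\Phi_\beta$. Thus the ratio of Haar measures $|z\Phi_\beta\triangle\Phi_\beta|/|\Phi_\beta|$ tends to $0$, uniformly for $z$ in compact subsets of $H$. Consider the probability measures
$$\lambda_\beta=\frac1{|\Phi_\beta|}\int_{\Phi_\beta}\sigma_y\sigma_{y^{-1}}\,dy=\frac1{|\Phi_\beta|}\int_{\Phi_\beta}\kappa_y\,dy$$
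on $C$, and let $\lambda_H$ be a weak$^*$ cluster point of this net. By Lemma \ref{clifford}(1),
\begin{equation}\label{transform}
\hat\lambda_H(\theta)=\lim_\beta\hat\lambda_\beta(\theta)=\frac1{d_\theta\,[H:H\cap Z_\theta]}.
\end{equation}
Since the subspaces $A_1e_\theta$ span a dense subspace of $A_1$, it follows that $\lambda_\beta f\to\lambda_Hf$ in norm for every $f\in A_1$.

The subgroup $K_\theta$ has bounded index in both $Z_\theta$ and $H(\theta)$. So $[H:H\cap Z_\theta]$ is finite exactly when $[H:H\cap H(\theta)]$ is finite, and it is then bounded independently of $\theta$. In view of Lemma \ref{degree} and \eqref{transform}, the vector
$$v(\theta)=\bigl(\hat\lambda_H(\theta)\bigr)_{H\in\mathcal H}$$
takes only finitely many values. It also determines $H(\theta)$. Indeed, if $v(\theta)=v(\theta')$, then $\hat\lambda_{H(\theta)}(\theta')$ and $\hat\lambda_{H(\theta')}(\theta)$ are nonzero, so $H(\theta)$ and $H(\theta')$ are commensurable.

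Any function on a finite set of vectors is given by a polynomial. Taking polynomials in the measures $\lambda_H$, we thus find $p_H,\rho_H\in M(C)^{B_1}$ such that
$$\hat p_H(\theta)=1\quad\text{and}\quad\hat\rho_H(\theta)=1/\hat\lambda_H(\theta)\qquad\text{if }H(\theta)=H,$$
while $\hat p_H(\theta)=\hat\rho_H(\theta)=0$ for all other $\theta$. The $p_H$ are orthogonal idempotents with sum $\delta_1$. Moreover, $\rho_Hp_H=\rho_H$ and $\rho_H\lambda_H=p_H$.

We check that the closed subalgebra $A_H=p_HL^1(H)^{B_1}$ is amenable, by modifying the usual F\o lner diagonal of a group algebra. Let $e\in L^1(H)^{B_1}$ be a probability density, and put
$$q(x,y)=(\rho_He\sigma_x)\otimes(p_He\sigma_y),\qquad m_{\beta,e}=\frac1{|\Phi_\beta|}\int_{\Phi_\beta}q(y,y^{-1})\,dy.$$
Here $q$ is a continuous map from $H\times H$ to $A_H\ptp A_H$, bounded by $c=\|\rho_H\|\|p_H\|$. For $f\in A_H$ we have $f\sigma_y=\int f(z)\sigma_{zy}\,dz=\int f(z)\sigma_{yz}\,dz$. Also,
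$$\int_{\Phi_\beta}q(zy,y^{-1})\,dy=\int_{z\Phi_\beta}q(y,y^{-1}z)\,dy.$$
Therefore
$$\|f\cdot m_{\beta,e}-m_{\beta,e}\cdot f\|\leq c\int_H|f(z)|\,\frac{|z\Phi_\beta\triangle\Phi_\beta|}{|\Phi_\beta|}\,dz\longrightarrow0.$$
Further, $\pi(m_{\beta,e})f=e^2\rho_H\lambda_\beta f$. This tends to $\rho_H\lambda_Hf=f$ as $\beta$ increases and the support of $e$ shrinks to $1$. So $(m_{\beta,e})$ is a bounded approximate diagonal for $A_H$.

It follows that $R=\bigoplus_{H\in\mathcal H}A_H$ is a closed amenable subalgebra of $A_1$. The assignment $\theta\mapsto H(\theta)$ commutes with $\Gamma$, so $\Gamma$ permutes the summands. Let $f\in A$. Then $fp_H$ lies in the closed span of the functions $fe_\theta$ with $H(\theta)=H$, and each of these vanishes outside $K_\theta\leq H$. Hence $fp_H\in A_H$, and $f\in R$. Thus $A=R^\Gamma$, and $A$ is amenable by Lemma \ref{fixed}.
\end{proof}

\section{Discrete groups and two examples}

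\begin{proof}[Proof of Theorem \ref{discrete}]
Here $K$ is the union of the finite conjugacy classes of $G$. By Proposition \ref{main}, (1) implies (3).

Assume (3). Modulo the finite normal subgroup $[T,K]$, the centre of $K$ has finite index. So $C=[T,K]K'$ is finite by Schur's theorem, and (b) holds for $TK$ and $C$. Condition (a) is trivial for a discrete group, and (c) holds because $C$ has only finitely many irreducible characters. Now (1) follows from Theorem \ref{general}.

If (3) holds, then $|x^G|\leq[G:T]\,|[T,K]|$ for all $x\in K$, which is (2). Conversely, suppose that $|x^G|\leq n$ for all $x\in K$. Then $Pr(a,1)\geq1/n$ for every probability measure $a$ on $K$, and Lemma \ref{global} with $F=1$ yields (3).

Finally, let $G$ be an FC-group, so that $K=G$. We have seen that (3) forces $K'=G'$ to be finite. If $G'$ is finite, then (3) holds with $T=G$.
\end{proof}

For the examples, suppose that $C$ is a compact open central subgroup of $G$ containing $G'$. Then $G$ is a SIN-group, $\Delta(G)=G$, and (a) and (b) hold with $T=G$. A class function $h$ of the form $f*\chi$ satisfies $h(x)=h(x[x,g])=\chi([x,g])h(x)$. On the other hand, if $\chi([x,g])=1$ for all $g$, then $xc\mapsto\chi(c)$, extended by zero, is a class function of this form. Hence
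$$K_\chi=\{x\in G\mid\chi([x,g])=1\text{ for all }g\in G\},$$
as stated in the introduction. Let $\mathbb T$ be the circle group, and let $\omega\in\mathbb T$ have infinite order.

\begin{remark}
There is a SIN-group $G$ such that $ZL^1(G)$ is amenable and $[T,\Delta(G)]$ is infinite for every subgroup $T$ of finite index.
\end{remark}

\begin{proof}
Let $G=\mathbb Z\times\mathbb Z\times\mathbb T$ with the product
$$(n,v,t)(n',v',t')=(n+n',\,v+v',\,tt'\omega^{nv'}),$$
and let $C=\mathbb T$. The commutator of these two elements is $\omega^{nv'-n'v}$, so $[T,G]$ is infinite whenever $T$ has finite index. We have $K_\chi=G$ for the trivial character and $K_\chi=C$ for all others. Thus (c) holds, and Theorem \ref{general} applies.
\end{proof}

\begin{remark}
There is a SIN-group $G$ satisfying {\rm(a)} and {\rm(b)} for which $ZL^1(G)$ is not amenable.
\end{remark}

\begin{proof}
Use the same formula on $G=\mathbb Z\times\mathbb Z^2\times\mathbb T^2$, where $\omega^v=(\omega^{v_1},\omega^{v_2})$, and let $C=\mathbb T^2$. If $\chi(t)=t_1^{k_1}t_2^{k_2}$ is nontrivial, then
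$$K_\chi=\{(0,v,t)\mid k_1v_1+k_2v_2=0\}.$$
These subgroups fall into infinitely many commensurability classes. So (c) fails, and $ZL^1(G)$ is not amenable by Theorem \ref{general}.
\end{proof}

\end{document}
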